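\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\uhs{\mathcal{H}^3}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\TT{\mathbb T}
\def\CP{\mathbb{CP}}
\def\gen{\mathfrak g}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{xpl}{Example}

\begin{document}

\title{Annuli, Quasi-Fuchsian Groups, and the\\ Failure of the Almost-K\"ahler Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bishop and LeBrun showed that a scalar-flat K\"ahler metric can sometimes be deformed, through anti-self-dual metrics, into one that is not conformally almost-K\"ahler. We give a short proof of their theorem, and remove their assumption that the genus is even. The hyperbolic Poisson integral of a round annulus has a non-degenerate critical point. This survives any alteration of the annulus on a set of small area, and so passes to quasi-Fuchsian groups of every large genus.
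\end{abstract}

\section{Introduction}

The Weyl curvature of an oriented Riemannian $4$-manifold $(M,g)$ is a sum of two pieces $W_+$ and $W_-$, and one calls $g$ {\em anti-self-dual} when $W_+$ vanishes. This depends only on the conformal class $[g]$. Locally-conformally-flat metrics have this property, as do scalar-flat K\"ahler metrics on complex surfaces \cite{lebicm}.

\begin{xpl}
The product of a compact hyperbolic surface $\Sigma$ with the unit $2$-sphere belongs to both families. Conformally, it is the quotient of $S^4-S^1$ by a Fuchsian group, and deforming the group deforms the conformally flat structure. \hfill$\diamondsuit$
\end{xpl}

A metric on $M$ is {\em almost-K\"ahler} if it admits a closed self-dual $2$-form of constant length $\sqrt2$. A conformal class thus contains such a metric exactly when it admits a closed self-dual $2$-form without zeros. For compact $M$, this is an open condition. Bishop and LeBrun \cite{BL} asked whether it is also closed among anti-self-dual classes, and showed that it is not, by proving the following two results for surfaces of even genus.

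\begin{main}\label{main1}
There is an integer $N$ with the following property. For every closed oriented surface $\Sigma$ of genus $\gen\geq N$, there is a path $[g_t]$, $0\leq t\leq 1$, of locally-conformally-flat conformal classes on $\Sigma\times S^2$, arising from quasi-Fuchsian groups $\pi_1(\Sigma)\hookrightarrow SO_+(3,1)\subset SO_+(5,1)$, such that $[g_0]$ contains a scalar-flat K\"ahler product metric, while $[g_1]$ contains no almost-K\"ahler metric.
\end{main}

The same thing happens after blowing up.

\begin{main}\label{main2}
Let $N$ and $\Sigma$ be as above, and let $k\geq2$. Then there is a path $[g_t]$, $0\leq t\leq1$, of anti-self-dual conformal classes on $(\Sigma\times S^2)\#k\overline{\CP}_2$, each built explicitly from $k$ points in a quasi-Fuchsian $3$-manifold diffeomorphic to $\Sigma\times\RR$, such that $[g_0]$ contains a scalar-flat K\"ahler metric on a blown-up ruled surface, while $[g_1]$ contains no almost-K\"ahler metric.
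\end{main}

The only earlier proof known to us is that of \cite{BL}, and we keep its framework: the problem is to make a certain harmonic function $f$ on a quasi-Fuchsian $3$-manifold acquire a critical point. Bishop and LeBrun do this by approximating a dogbone-shaped curve by limit sets, preserving a symmetry throughout, and then estimating $f$ at two scales along the axis of symmetry. In their closing remarks, they suggest that Morse theory could replace the symmetry, and they announce, without details, that a pair of disks produces a non-degenerate critical point.

We take that last remark as the starting point. For an annulus, which is the complement of a pair of disks, non-degeneracy follows from a one-variable calculation. After that, approximation in {\sf area} is all one needs, so the symmetry and the estimates both become unnecessary.

The $4$-dimensional part of the argument can be shortened as well. Recognizing $f$ as the Hamiltonian of a circle action eliminates the removable-singularity theorem for differential forms. The Poisson kernel supplies the required control of Green's functions, in place of theorems on critical exponents and degenerate elliptic operators. Finally, putting the $k$ points on a single geodesic eliminates the second-order boundary analysis of $f$ and the gradient flow used in \cite{BL}. No result of that paper will be assumed. Our main tools are the measurable Riemann mapping theorem and LeBrun's hyperbolic ansatz, stated below as Theorems \ref{mrmt} and \ref{ansatz}.

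\section{Poisson Integrals and Quasi-Fuchsian Groups}

Let $\uhs=\{(\zeta,z)\in\CC\times\RR^+\}$, with the hyperbolic metric $h=(|d\zeta|^2+dz^2)/z^2$ and Laplacian $\Delta=d^*d$. The {\em Poisson integral} of a measurable set $E\subset\CP_1=\CC\cup\{\infty\}$ is the harmonic function
\begin{equation}\label{poisson}
f_E(\zeta,z)=\frac1\pi\int_E\left[\frac{z}{|\zeta-\eta|^2+z^2}\right]^2dA(\eta).
\end{equation}
Recall \cite[Chapter 5]{nicholls} that $f_{\CP_1}=1$, that $f_{\phi E}\circ\phi=f_E$ for $\phi\in PSL(2,\CC)$, and that $f_E$ tends to $1$ at interior points of $E$ and to $0$ at interior points of its complement. The logarithm of the kernel has hyperbolic gradient of length $2$, so
\begin{equation}\label{harnack}
f_E(q)\geq e^{-2\dist(p,q)}f_E(p).
\end{equation}
Also, while $(\zeta,z)$ stays in a compact set, the kernel and each of its derivatives are bounded independently of $\eta$. Hence
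\begin{equation}\label{area}
\area(E_n\mathbin{\triangle}E)\to0\quad\Longrightarrow\quad f_{E_n}\to f_E\ \text{ in }C^\infty_{\rm loc}(\uhs).
\end{equation}

By a {\em Beltrami coefficient} we mean a measurable $\mu:\CC\to\CC$ with $\|\mu\|_\infty<1$. The following is classical; see \cite{AB} or \cite[\S5.3]{AIM}.

\begin{thm}[Ahlfors--Bers]\label{mrmt}
For each Beltrami coefficient $\mu$, there is a unique quasiconformal homeomorphism $\Phi=\Phi^\mu$ of $\CP_1$ that fixes $0,1,\infty$ and satisfies $\Phi_{\bar\zeta}=\mu\Phi_\zeta$. It sends null sets to null sets. If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then $\Phi^{\mu_n}\to\Phi^\mu$ locally uniformly on $\CC$.
\end{thm}

\begin{lem}\label{converge}
If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then $f_{\Phi^{\mu_n}(D)}\to f_{\Phi^\mu(D)}$ in $C^\infty_{\rm loc}(\uhs)$ for every Euclidean disk $D\subset\CC$.
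\end{lem}

\begin{proof}
Once $|\Phi^{\mu_n}-\Phi^\mu|<\epsilon$ on $\partial D$, the two image curves have the same winding number about every point outside the $\epsilon$-neighborhood of $\Phi^\mu(\partial D)$. The domains they enclose then differ only within this neighborhood. Its area tends to zero with $\epsilon$, because $\Phi^\mu(\partial D)$ is a compact null set. Now apply \eqref{area}.
\end{proof}

Let $\DD$ be the unit disk, let $\TT=\partial\DD$, and write a closed surface of genus $\gen\geq2$ as $\Sigma=\DD/\varGamma_0$, with $\varGamma_0$ a torsion-free Fuchsian group. Call $\mu$ {\em invariant} if $(\mu\circ\phi)\overline{\phi'}/\phi'=\mu$ for all $\phi\in\varGamma_0$. In this case
$$\varGamma=\Phi^\mu\circ\varGamma_0\circ(\Phi^\mu)^{-1}$$
is a discrete subgroup of $PSL(2,\CC)$ \cite[Chapter VI]{ahlfors}. By a {\em quasi-Fuchsian group} we will always mean one of this form. Its limit set $\Lambda=\Phi^\mu(\TT)$ separates the sphere into two invariant domains, $\Omega_+=\Phi^\mu(\DD)\ni0$ and $\Omega_-\ni\infty$. The hyperbolic manifold $X=\uhs/\varGamma$ is the interior of
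$$\overline X=(\uhs\cup\Omega_+\cup\Omega_-)/\varGamma\approx\Sigma\times[0,1],$$
whose boundary components are $\Sigma_\pm=\Omega_\pm/\varGamma$; see \cite{marden}. The Poisson integral $f_{\Omega_+}$ descends to a continuous function
$$f:\overline X\to[0,1]$$
that is harmonic on $X$, with $f=1$ on $\Sigma_+$ and $f=0$ on $\Sigma_-$. Following \cite{BL}, we call it the {\em tunnel-vision function}. We use the same notation for a function on $X$ and its lift to $\uhs$.

Replacing $\mu$ by $t\mu$, $0\leq t\leq1$, gives a continuous path of quasi-Fuchsian groups $\varGamma_t$ from $\varGamma_0$ to $\varGamma_1=\varGamma$. A subscript $t$ will indicate objects associated with $\varGamma_t$. By Lemma \ref{converge}, $f_t(\zeta,z)$ is jointly continuous in $(t,\zeta,z)$.

\section{Building the Anti-Self-Dual Metrics}

Fix a quasi-Fuchsian group $\varGamma$. The Green's function of $X$ is given by
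$$G_p(q)=G_q(p)=\sum_{\phi\in\varGamma}\frac1{e^{2\dist(\phi p,q)}-1}.$$
A version of Poincar\'e's area argument controls this series. Let $B\subset\Omega_+$ be the $\Phi^\mu$-image of a disk so small that the translates $\phi B$ are disjoint. Then \eqref{harnack} gives
$$f(q)\geq\sum_\phi f_{\phi B}(q)\geq f_B(p)\sum_\phi e^{-2\dist(\phi p,q)},$$
and taking $B\subset\Omega_-$ instead gives a similar bound for $1-f$. The series therefore converges off the orbit of $p$, to a solution of $\Delta G_p=2\pi\delta_p$ on $X$, and
\begin{equation}\label{green}
G_p\leq C\min(f,1-f)\quad\text{outside the unit ball about $p\in X$.}
\end{equation}
In particular, $G_p$ vanishes at $\partial\overline X$. By Lemma \ref{converge}, these bounds are locally uniform in $p$, and also in $t$ along the path $\varGamma_t$.

Now choose $k\geq0$ distinct points $p_1,\ldots,p_k\in X$, and set
$$X^\circ=X-\{p_1,\ldots,p_k\},\qquad V=1+G_{p_1}+\cdots+G_{p_k}.$$
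If $\star$ is the Hodge star of $h$, then $\star dV$ is a closed $2$-form on $X^\circ$. Its periods were found in \cite{BL} by unfolding the series; we use Green's formula instead.

\begin{lem}\label{periods}
If $\sum_jf(p_j)\in\ZZ$, then $\frac1{2\pi}\star dV$ has integer periods.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function that equals $1$ near $\Sigma_+$ and is supported in a collar of $\Sigma_+$ avoiding the $p_j$. The group $H_2(X^\circ,\ZZ)$ is generated by small spheres about the $p_j$, on which the period is $-1$, together with a parallel copy $S$ of $\Sigma_+$, chosen so that $\chi=1$ between $S$ and $\Sigma_+$. Now
$$\frac1{2\pi}\int_XG_p\,\Delta\chi\;dv_h=\chi(p)-f(p),$$
because both sides, as functions of $p$, have Laplacian $\Delta\chi$ and vanish at $\partial\overline X$. Two applications of Stokes' theorem therefore give
$$\int_S\star dG_{p_j}=\int_Xd\chi\wedge\star dG_{p_j}=\int_XG_{p_j}\,\Delta\chi\;dv_h=-2\pi f(p_j),$$
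so the period on $S$ is $-\sum_jf(p_j)$.
\end{proof}

When the periods are integers, there is a principal circle bundle $P\to X^\circ$ with a connection form $\theta$ such that $d\theta=\star dV$. Orient $P$ by $dv_h\wedge\theta$, and let $\xi$ be the generator of the circle action, with $\theta(\xi)=1$. We can now invoke the {\em hyperbolic ansatz}. For the first part of the following statement, see \cite{mcp2,lebsdhg,kim}; for the second, see \cite{leblown}.

\begin{thm}[LeBrun, Kim]\label{ansatz}
The conformal class of $Vh+V^{-1}\theta^2$ extends to an anti-self-dual class $[g]$ on a smooth closed $4$-manifold
$$M=P\sqcup\{\hat p_1,\ldots,\hat p_k\}\sqcup\Sigma_+\sqcup\Sigma_-.$$
The circle action extends to a smooth conformal action with fixed set $M-P$ and orbit space $\overline X$.

If $\varGamma$ is Fuchsian, then $[g]$ contains a scalar-flat K\"ahler metric, and the underlying complex surface is obtained from a ruled surface over $\Sigma$ by blowing up $k$ times.
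\end{thm}

When $k=0$, we take $P=X\times S^1$ and $\theta=d\varphi$, and all of this can be seen directly. Indeed,
$$z^2(h+d\varphi^2)=|d\zeta|^2+|d(ze^{i\varphi})|^2$$
identifies $\uhs\times S^1$ conformally with $S^4-S^2$. Thus $M$ is the locally-conformally-flat manifold
\begin{equation}\label{flat}
(S^4-\Lambda)/\varGamma\approx\Sigma\times S^2.
\end{equation}
For Fuchsian $\varGamma$, we have $h=d\rho^2+\cosh^2\!\rho\;h_\Sigma$, and dividing $h+d\varphi^2$ by $\cosh^2\!\rho$ gives the product of the hyperbolic surface $(\Sigma,h_\Sigma)$ with the unit sphere.

Like \cite{BL}, we will use the routine fact that the ansatz depends continuously on its data. Explicitly, suppose that distinct points $p_j(t)\in X_t$ move continuously, with $\sum_jf_t(p_j(t))\in\ZZ$. If $t_n\to t$, our uniform bounds make $V_{t_n}$ subconverge. The limit has the poles and boundary values of $V_t$, and so equals $V_t$. This convergence also holds at the added points. Near $p_j(t)$, the regular part of $V_t$ is a uniformly bounded harmonic function. Near the boundary, $w_t=z^{-2}(V_t-1)$ is uniformly bounded, by \eqref{green} and \eqref{poisson}, and solves the Euclidean Laplace equation in $\CC\times\RR^4$ when $z$ is read as the radius in $\RR^4$. It is therefore a smooth function of $(\zeta,z^2)$, with all derivatives continuous in $t$. Since the periods of $\star dV_t$ are constant, $\theta_t$ can be chosen continuously as well. The charts and metric of Theorem \ref{ansatz} are given by explicit formulas in these quantities, so the $[g_t]$ form a continuous path on a fixed smooth $4$-manifold.

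\section{Self-Dual Forms and Hamiltonian Functions}

Bishop and LeBrun proved that $[g]$ contains an almost-K\"ahler metric if and only if $f$ has no critical points in $X$. We need only part of one implication. We obtain it by combining their local calculation with the Hamiltonian of the circle action, a device familiar from the K\"ahler case \cite{mcp2}.

\begin{thm}\label{criterion}
If $(M,[g])$ is as in Theorem \ref{ansatz}, every closed self-dual $2$-form $\omega$ on $M$ restricts to $P$ as a constant multiple of
$$df\wedge\theta+V\star df.$$
Hence, if $f$ has a critical point in $X^\circ$, then $[g]$ contains no almost-K\"ahler metric.
\end{thm}

\begin{proof}
Because the action is conformal, the exact form $\alpha=\mathcal L_\xi\omega=d(\iota_\xi\omega)$ is self-dual. Thus $\int_M|\alpha|^2dv_g=\int_M\alpha\wedge\alpha=0$, and $\iota_\xi\omega$ is closed.

Every loop in $M$ is freely homotopic to a loop in $\Sigma_+$. Indeed, we can perturb it into $P$, slide its projection through $X^\circ$ into a collar of $\Sigma_+$, lift this homotopy, and then retract onto $\Sigma_+$. Since $\xi=0$ along $\Sigma_+$, all periods of $\iota_\xi\omega$ vanish. Hence $\iota_\xi\omega=-du$ for a smooth function $u$ on $M$. This function is circle-invariant and is constant on each of $\Sigma_\pm$. In particular, it descends to a continuous function on $\overline X$.

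At a point of $P$, the self-dual $2$-forms are the forms $\psi\wedge\theta+V\star\psi$ with $\psi\in T^*X$, and contraction with $\xi$ recovers $-\psi$. So $\omega=du\wedge\theta+V\star du$, and
$$0=d\omega=-du\wedge\star dV+dV\wedge\star du+V\,d{\star}du=V\,d{\star}du.$$
Thus $u$ is harmonic on $X^\circ$. Being continuous, it is harmonic on all of $X$, and the maximum principle now gives $u=a+bf$ for constants $a$ and $b$. This proves the formula. It follows that $\omega$ vanishes above any critical point of $f$ in $X^\circ$, and so cannot have constant length $\sqrt2$ for any metric in $[g]$.
\end{proof}

\section{Critical Points from an Annulus}

It remains to find a critical point. We first do so without any group.

\begin{lem}\label{annulus}
If $A=\{\frac12<|\eta|<2\}$, then $f_A$ has a non-degenerate critical point at $(\zeta,z)=(0,1)$.
\end{lem}

\begin{proof}
By \eqref{poisson}, the Poisson integral of $\{|\eta|<R\}$ equals $R^2/(R^2+z^2)$ at $(0,z)$. Along the unit-speed geodesic $s\mapsto(0,e^s)$, we therefore have
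$$f_A(0,e^s)=\frac4{4+e^{2s}}-\frac1{1+4e^{2s}}=\frac{15}{17+8\cosh2s}.$$
At $s=0$, this has first derivative zero and second derivative $\lambda<0$. Since $f_A$ is invariant under rotations about the geodesic, its gradient vanishes at $(0,1)$, and its Hessian there has eigenvalues $\lambda,\nu,\nu$ for some $\nu$. But $f_A$ is harmonic, so $\nu=-\lambda/2\neq0$.
\end{proof}

To bring in a group, we spread a Beltrami coefficient out from a large fundamental polygon. This device comes from \cite{BL}, where it is used to prove an approximation lemma associated with Sullivan and Thurston \cite{ST}.

\begin{thm}\label{critical}
There is an integer $N$ such that, for every closed oriented surface $\Sigma$ of genus $\gen\geq N$, there is a quasi-Fuchsian group $\varGamma\cong\pi_1(\Sigma)$ whose tunnel-vision function has a non-degenerate critical point in $X$.
\end{thm}

\begin{proof}
By the inverse function theorem, having a non-degenerate critical point is an open condition in $C^2_{\rm loc}(\uhs)$. Delete a thin sector from $A$ and round off the four corners, to obtain a smooth Jordan domain $E$. If the area affected is small enough, \eqref{area} and Lemma \ref{annulus} show that $f_E$ has a non-degenerate critical point.

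Choose an orientation-preserving diffeomorphism $\Phi$ of $\CP_1$ with $\Phi(\DD)=E$ and $\Phi(\infty)=\infty$. After moving $E$ by a complex affine map, we may assume that $\Phi$ also fixes $0$ and $1$. By compactness, $\Phi$ is quasiconformal, so $\Phi=\Phi^\mu$ for some Beltrami coefficient $\mu$.

Let $\Pi_\gen\subset\DD$ be the regular hyperbolic $4\gen$-gon centered at $0$ with angles $\pi/2\gen$. The usual side-pairings generate a Fuchsian group that uniformizes a surface of genus $\gen$ and has $\Pi_\gen$ as a fundamental domain in $\DD$. The union $F_\gen$ of $\Pi_\gen$ with its reflection in $\TT$ is then a fundamental domain in $\CP_1-\TT$. Let $\mu_\gen$ be the invariant Beltrami coefficient that agrees with $\mu$ on the interior of $F_\gen$. Then $\|\mu_\gen\|_\infty\leq\|\mu\|_\infty$.

The hyperbolic in-radius $\varrho$ of $\Pi_\gen$ satisfies $\cosh\varrho=\cot(\pi/4\gen)$, and so tends to infinity with $\gen$. Each point of $\CC-\TT$ thus lies in the interior of $F_\gen$ for all large $\gen$, and hence $\mu_\gen\to\mu$ almost everywhere. By Lemma \ref{converge}, the tunnel-vision functions $f_{\Phi^{\mu_\gen}(\DD)}$ converge to $f_E$ in $C^2_{\rm loc}(\uhs)$. All but finitely many of them therefore have a non-degenerate critical point.
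\end{proof}

Now fix $\gen\geq N$. Let $\varGamma$ be the group just constructed, let $q\in X$ be the critical point, and let $\varGamma_t$ be the path from the Fuchsian group $\varGamma_0$ to $\varGamma$.

\begin{proof}[Proof of Theorem \ref{main1}]
Apply \eqref{flat} to the groups $\varGamma_t$. The resulting path begins at the product metric, and Theorem \ref{criterion} shows that its endpoint contains no almost-K\"ahler metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We will place the $k$ points on the geodesic $\zeta=0$. The curves $\Lambda_t$ sweep out a compact subset of $\CC-\{0\}$, so there is an $r\in(0,1)$ with
$$\{|\eta|<r\}\subset\Omega_{+,t}\subset\{|\eta|<1/r\}\quad\text{for all }t\in[0,1].$$
The Poisson kernel at $(0,z)$ increases with $z$ when $z<|\eta|$, and decreases when $z>|\eta|$. Integrating over the complement of $\Omega_{+,t}$, we see that $f_t(0,z)$ is strictly decreasing on $(0,r]$. Integrating over $\Omega_{+,t}$, we see that it is strictly decreasing on $[1/r,\infty)$. Its limits at $0$ and $\infty$ are $1$ and $0$, respectively.

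By compactness, there is an $\epsilon\in(0,\frac12)$ such that the interval $(\epsilon,1-\epsilon)$ contains $f(q)$ and all the values $f_t(0,r)$ and $f_t(0,1/r)$. Set $c_1=1-\epsilon$ and, using $k\geq2$, choose distinct positive numbers $c_2,\ldots,c_k$ with sum $\epsilon$. The equations
$$f_t(0,z_j(t))=c_j,\qquad z_1(t)\in(0,r),\qquad z_2(t),\ldots,z_k(t)\in(1/r,\infty)$$
then have unique solutions, which are continuous in $t$ by strict monotonicity. Let $p_j(t)\in X_t$ be the image of $(0,z_j(t))$. These points are distinct, because $f_t$ takes different values at them. For the same reason, no $p_j(1)$ equals $q$.

Since $\sum_jf_t(p_j(t))=1$, Lemma \ref{periods} and Theorem \ref{ansatz} give a path of anti-self-dual classes $[g_t]$ on a closed $4$-manifold $M$. The class $[g_0]$ contains a scalar-flat K\"ahler metric on a $k$-fold blow-up of a ruled surface over $\Sigma$; in particular, $M\approx(\Sigma\times S^2)\#k\overline{\CP}_2$. By Theorem \ref{criterion}, $[g_1]$ contains no almost-K\"ahler metric.
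\end{proof}

We end with two comments. First, as anticipated in \cite{BL}, non-degeneracy makes these examples stable. Each of our $4$-manifolds has $b_+=1$, so its closed self-dual $2$-forms make up a line that depends continuously on the metric. For $[g_1]$, Theorem \ref{criterion} shows that a generator of this line vanishes transversely along the circle above $q$. Transverse zeros persist under perturbation. Hence no conformal class sufficiently $C^\infty$-close to $[g_1]$, whether anti-self-dual or not, contains an almost-K\"ahler metric.

Second, our argument, like the original one, gives no numerical value for $N$. It would be interesting to know whether Theorem \ref{critical} holds in genus $2$. If so, it holds in every genus $\gen\geq2$, because passing to a subgroup of finite index does not change $\Omega_+$.

\end{document}
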